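\documentclass[10pt]{amsart}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathsf{q}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Completeness and spectral expansion for hypocoercive Langevin semigroups with non-quadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

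\begin{abstract}
We prove that the generalized eigenfunctions of the kinetic Fokker--Planck operator are complete, in every dimension and for every friction, when the confining potential is subquadratic and analytic under complex dilations. Such potentials may have any number of wells, and they approximate every smooth potential on compact sets. After a warm-up time, the Langevin semigroup is the Abel--Lidskii sum of its spectral expansion in operator norm. In particular, the rate of convergence to equilibrium of each non-constant initial datum is the real part of an eigenvalue. The same holds at large friction for analytic potentials of quadratic growth. The main step is a resolvent bound of exponential type outside an arbitrarily thin sector. It comes from a local intertwining with an elliptic Schr\"odinger operator, combined with a time-dependent complex scaling.
\end{abstract}
\maketitle

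\section{Introduction}

The relaxation of a confined reversible diffusion can be read off its eigenvalues and eigenfunctions. It is natural to ask the same of the basic non-reversible model, the Langevin dynamics
\[
dX_t=V_t\,dt,\qquad dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t
\]
on $\R^d\times\R^d$, with potential $U$ and friction $\gamma>0$. Its transition semigroup $P=(e^{-t\A})_{t\geq0}$ acts on $\Leb^2(\nu)$, where $\nu$ is the probability measure proportional to $e^{-U(x)-|v|^2/2}dx\,dv$ and
\[
\A=-v\cdot\nabla_x+\nabla U\cdot\nabla_v-\gamma(\Delta_v-v\cdot\nabla_v).
\]
Exponential convergence of $P_tf$ to $P_\infty f=\int f\,d\nu$ is well understood through the work of H\'erau and Nier \cite{HN}, Villani \cite{Vi}, Dolbeault et al.~\cite{DMS} and many others. Patie and Vaidyanathan \cite{PV} proposed to explain such hypocoercive estimates spectrally. They intertwine the semigroup with a normal one and deduce a spectral representation which is valid after a warm-up time. Their examples, like those of Patie and Savov \cite{PS}, preserve polynomials. For the Langevin dynamics this happens only when $U$ is quadratic.

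For other potentials, any spectral representation presupposes that the generalized eigenfunctions of $\A$ span a dense subspace. Eigenfunction expansions for this equation are a standard tool in physics \cite{Ri}, but completeness is not automatic: the accretive operator $-\partial_v^2+iv$ has compact resolvent and no eigenvalue. H\'erau and Nier \cite{HN} and Eckmann and Hairer \cite{EH} confined the spectrum of $\A$ to a cusp whose asymptotic opening is $\pi$, see also \cite{HeN}. H\'erau et al.~\cite{HSS} described the low-lying eigenvalues at small temperature. Recently Alphonse et al.~\cite{ABL} constructed a short-time parametrix, from which they derived the localization $|\Im z|\leq C(1+(\Re z)^2)$ and estimates on the number of eigenvalues, and Wang \cite{W2,W3} developed complex scaling for forces that decay at infinity. We know of no non-quadratic confining potential for which completeness has been established in the literature. The classical criterion \cite[Section XI.9]{DS} asks for a polynomial resolvent bound outside a thin sector, and no such bound holds even in the quadratic case, see \cite{OPP}.

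In this paper we prove completeness, and a spectral expansion after a warm-up time, for every potential in an explicit analytic class. The class contains multi-well potentials in all dimensions, and for its subquadratic members no parameter needs to be small or large. The proof rests on the bound $\norm{(\A-z)^{-1}}\leq Ce^{T\Re z}$ for large $z$ in the right half-plane outside an arbitrarily thin sector around the positive axis. Our methods do not reach potentials that are merely smooth, periodic or superquadratic.

The rest of this section contains an example and the definitions. Section~\ref{sec:main} states the results, Section~\ref{sec:app} applies them to two families of potentials, and Section~\ref{sec:proofs} contains the proofs.

\subsection{A motivating example}\label{sec:example}

Let $U(x)=\omega^2|x|^2/2$. Then $P$ is a degenerate Ornstein--Uhlenbeck semigroup. It preserves the polynomials of degree at most $k$ for each $k$, so completeness is immediate, and by \cite{MPP}
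\[
\sigma(\A)=\{j\lambda_++k\lambda_-;\ j,k=0,1,\dots\},\qquad \lambda_\pm=\tfrac12\big(\gamma\pm\sqrt{\gamma^2-4\omega^2}\big).
\]
Spectral projections of such quadratic operators typically grow exponentially \cite{Vio}, which accounts for the warm-up time. The spectrum is real exactly when $\gamma\geq2\omega$. This suggests that a potential whose Hessian vanishes at infinity should be overdamped at high energy, whatever the friction.

The mechanism is visible when $U=0$ and $\gamma=1$. After conjugation by $e^{-|v|^2/4}$ and Fourier transform in $x$, the operator becomes, up to the sign of $v$,
\[
-\Delta_v+\tfrac14(v+2i\xi)\cdot(v+2i\xi)-\tfrac d2+|\xi|^2 .
\]
A complex translation of $v$ makes it self-adjoint, as used in \cite{Ri,Bi,W1}. If one takes the Fourier transform in $v$ instead, the same conjugation is the shift $x\mapsto x-2i\eta$. This shift sweeps out all of $\C^d$, whereas an entire function of at most quadratic growth is a polynomial. For a non-quadratic potential we can therefore use it only locally, far from the singularities of $U$.

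\subsection{Preliminaries}

For $\theta\in(0,\pi/2)$ and $\eps\in(0,1)$, consider the closed cone
\[
\Omega_{\theta,\eps}=\{e^{i\varphi}x;\ |\varphi|\leq\theta,\ x\in\C^d,\ |\Im x|\leq\eps|\Re x|\}.
\]

\begin{definition}\label{def:adm}
A potential $U:\R^d\to\R$ is \emph{admissible} if
\begin{enumerate}
\item $e^{-U}$ is integrable and, for some $\delta>0$, $|\nabla U(x)|\geq|x|^\delta$ for all large $x\in\R^d$,
\item for each $\theta<\pi/2$ there is $\eps>0$ such that $U$ extends holomorphically to a neighborhood of $\Omega_{\theta,\eps}$, with $\nabla^2U$ bounded on $\Omega_{\theta,\eps}$.
\end{enumerate}
It is \emph{subquadratic} if, in addition, $\nabla^2U(x)\to0$ as $|x|\to\infty$ in each of these cones.
\end{definition}

The operator $\A$ is the closure of its restriction to $C_c^\infty(\R^{2d})$, and it is maximal accretive \cite[Chapter 5]{HeN}. For admissible $U$ it has compact resolvent, see Lemma~\ref{lem:schatten}. We write $\Pi_\lambda$ for the Riesz projection at $\lambda\in\sigma(\A)$ and $E_\lambda$ for its range, the finite-dimensional space of generalized eigenfunctions. These are called \emph{complete} if the spaces $E_\lambda$ span a dense subspace. A \emph{quasi-affinity} is a bounded injective operator with dense range.

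Multiply by the square root of the density of $\nu$, reverse $v$ and rescale $x$. This shows that $\gamma^{-1}\A$ is unitarily equivalent to the operator
\begin{equation}\label{eq:K}
K=v\cdot\nabla_x-F(x)\cdot\nabla_v-\Delta_v+\tfrac14|v|^2-\tfrac d2,\qquad F=\nabla\big[U(\cdot/\gamma)\big],
\end{equation}
on $\Leb^2=\Leb^2(\R^{2d})$. A hat denotes the unitary Fourier transform in $v$, with kernel $(2\pi)^{-d/2}e^{-iv\cdot\eta}$. The dot product on $\C^d$ is bilinear.

\section{Main Results}\label{sec:main}

\subsection{Local intertwining and the resolvent}

The dilation $x\mapsto e^\mu x$ transforms $K$ into
\[
K_\mu=e^{-\mu}v\cdot\nabla_x-F(e^\mu x)\cdot\nabla_v-\Delta_v+\tfrac14|v|^2-\tfrac d2 .
\]
On the Fourier side this reads
\[
\widehat K_\mu=ie^{-\mu}\nabla_\eta\cdot\nabla_x-\tfrac14\Delta_\eta+q_\mu,\qquad q_\mu(x,\eta)=\eta\cdot\eta-iF(e^\mu x)\cdot\eta-\tfrac d2.
\]
We allow $\mu$ to be complex. The following identity is the local form of the shift in Section~\ref{sec:example}.

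\begin{proposition}\label{prop:inter}
Let $x_0,\eta_0\in\C^d$ and set $\Gamma a(s,\zeta)=a(x_0+s-2ie^{-\mu}\zeta,\ \eta_0+\zeta)$. Wherever $a$ and $q_\mu$ are holomorphic,
\[
\Gamma\widehat K_\mu a=\big(-e^{-2\mu}\Delta_s-\tfrac14\Delta_\zeta+\Gamma q_\mu\big)\Gamma a.
\]
\end{proposition}

Thus $\Gamma$ intertwines the hypoelliptic operator with an elliptic Schr\"odinger operator. This leads to our first theorem.

\begin{theorem}\label{thm:res}
Let $U$ be admissible and $\vartheta\in(0,\pi/2)$. There is $\gamma_0\geq0$, with $\gamma_0=0$ if $U$ is subquadratic, such that for each $\gamma>\gamma_0$ there are $C,R,T>0$ with the following property. Every $z$ with $\Re z\geq0$, $|z|\geq R$ and $|\arg z|\geq\vartheta$ lies in the resolvent set of $\A$, and
\[
\norm{(\A-z)^{-1}}\leq Ce^{T\Re z}.
\]
In particular, if $U$ is subquadratic then, for every $\gamma>0$, $\arg\lambda\to0$ as $|\lambda|\to\infty$ in $\sigma(\A)$.
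\end{theorem}

The proof is in Section~\ref{sec:proof-res}. The harmonic potential shows that a condition on $\gamma$ is needed when $U$ is not subquadratic.

Complex dilations go back to Aguilar and Combes \cite{AC}, and the accretivity of $e^{i\varphi}K_{i\varphi}$ for $F=0$ is used by Wang \cite{W2}. By themselves they give resolvent bounds only in a dilated space, and it is not clear in general that they preserve completeness, see Almog and Helffer \cite[Remark 4.1]{AH}. The main work here is to return to $\Leb^2(\nu)$ at a cost no larger than $e^{C|z|}$.

\subsection{Completeness and spectral expansion}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $U$ be admissible. There is $\gamma_0\geq0$, with $\gamma_0=0$ if $U$ is subquadratic, such that the following hold for each $\gamma>\gamma_0$.
\begin{enumerate}
\item The generalized eigenfunctions of $\A$ are complete in $\Leb^2(\nu)$, and so are those of $\A^*$.
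\item There are an integer $\q=\q(d,\delta)$, a time $T>0$ and radii $r_k\uparrow\infty$ such that, for all $t>T$,
\begin{equation}\label{eq:expansion}
P_t=\lim_{\tau\downarrow0}\ \lim_{k\to\infty}\sum_{\lambda\in\sigma(\A),\ |\lambda|<r_k}e^{-t\A-\tau\A^{\q}}\,\Pi_\lambda .
\end{equation}
Both limits exist in operator norm, and each exponential is taken on the finite-dimensional space $E_\lambda$.
\item For every non-constant $f\in\Leb^2(\nu)$,
\[
\lim_{t\to\infty}-\frac1t\log\norm{P_tf-P_\infty f}_{\Leb^2(\nu)}=\min\{\Re\lambda;\ \lambda\in\sigma(\A)\setminus\{0\},\ \Pi_\lambda f\neq0\}<\infty .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof-main}. The summation method in \eqref{eq:expansion} is due to Lidskii \cite{Li}, and we do not claim convergence without the factor $e^{-\tau\A^\q}$. The time $T$ plays the role of the warm-up time in \cite{PV}. It comes from an argument by contradiction and is not explicit. The new point in (3) is finiteness: no non-constant solution reaches equilibrium faster than exponentially. In the language of \cite{PV}, the theorem has the following consequence.

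\begin{corollary}\label{cor:quasi}
In the setting of Theorem~\ref{thm:main}, let $\widetilde P_t=\bigoplus_\lambda P_t|_{E_\lambda}$ act on the orthogonal sum of the spaces $E_\lambda$. There are quasi-affinities $\Lambda$ and $\widetilde\Lambda$ such that
\[
P_t\Lambda=\Lambda\widetilde P_t,\qquad\widetilde\Lambda P_t=\widetilde P_t\widetilde\Lambda,\qquad t\geq0,
\]
and $\widetilde\Lambda\Lambda$ is a positive scalar on each $E_\lambda$. The semigroup $\widetilde P$ is normal exactly when all eigenvalues of $\A$ are semisimple. However, $P$ is never similar to a normal semigroup.
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Multi-well potentials at arbitrary friction}

Admissibility involves no convexity, and it places no restriction on the number or depth of the wells.

\begin{theorem}\label{thm:wells}
Let $1<\alpha<2$, and let $\mathsf p$ be a real polynomial on $\R^d$ of degree $k$ whose homogeneous part of degree $k$ is positive away from the origin. For
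\[
U(x)=\mathsf p(x)\,(1+|x|^2)^{(\alpha-k)/2},
\]
Theorems~\ref{thm:res} and~\ref{thm:main} hold for every $\gamma>0$. For fixed $\alpha$, these potentials are dense in $C^\infty(\R^d;\R)$ for the locally uniform convergence of all derivatives.
\end{theorem}

An example is the double well $\beta(x^2-1)^2(1+x^2)^{-5/4}$, at any inverse temperature $\beta>0$.

\subsection{Anharmonic perturbations of Ornstein--Uhlenbeck semigroups}

The next family perturbs the example of Section~\ref{sec:example}. The perturbation need not be small.

\begin{theorem}\label{thm:ou}
Let $Q$ be a positive definite matrix, $j\geq1$ an integer, and $\mathsf p$ a real polynomial of degree at most $2j+1$. For
\[
U(x)=\tfrac12x\cdot Qx+\mathsf p(x)(1+|x|^2)^{-j},
\]
the conclusions of Theorem~\ref{thm:main} hold for all large $\gamma$. The same is true for $d=1$ and $U(x)=\frac12x^2-\log\cosh(ax)$, $a\in\R$, which corresponds to a mixture of two Gaussian laws.
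\end{theorem}

Both results are proved in Section~\ref{sec:proof-app}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

By \eqref{eq:K} we may work with $K$, and from now on $P_t=e^{-tK}$ on $\Leb^2$. The operator $K$ commutes with complex conjugation, and $K^*=JKJ$ with $Jf(x,v)=f(x,-v)$. For $u\in\mathcal D(K)$,
\begin{equation}\label{eq:accretive}
\Re\inn{Ku}{u}=\norm{\nabla_vu}^2+\tfrac14\norm{vu}^2-\tfrac d2\norm u^2 .
\end{equation}
Hence $\norm{\nabla_vP_tf}$ and $\norm{vP_tf}$ are square integrable on bounded time intervals, for every $f\in\Leb^2$.

\begin{proof}[Proof of Proposition~\ref{prop:inter}]
We have $\nabla_s\Gamma=\Gamma\nabla_x$ and $\nabla_\zeta\Gamma=\Gamma(\nabla_\eta-2ie^{-\mu}\nabla_x)$. Therefore
$-\frac14\Delta_\zeta\Gamma=\Gamma(-\frac14\Delta_\eta+ie^{-\mu}\nabla_\eta\cdot\nabla_x+e^{-2\mu}\Delta_x)$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:schatten}
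Let $U$ be admissible and let $\q>6d+2d/\delta+2$ be an integer. Then $K$ has compact resolvent, and there are radii $r_k\uparrow\infty$ such that $\norm{(K-z)^{-1}}\leq\exp(r_k^{\q-1})$ for $|z|=r_k$.
\end{lemma}

\begin{proof}
By Cauchy's inequalities, all derivatives of $F$ of positive order are bounded on $\R^d$. The short-time estimates of H\'erau and Villani (\cite[Theorem 1.1]{He}, \cite[Theorem A.8]{Vi}; see \cite[Section 1.4]{ABL} for the form used here) then state that
\[
\norm{\nabla_xP_t}+\norm{FP_t}+\norm{\nabla_vP_t}+\norm{vP_t}\leq Ct^{-3/2},\qquad0<t\leq1 .
\]
Let $\mathsf S=1-\Delta_x-\Delta_v+|x|^{2\delta}+|v|^2$. We get $\norm{\mathsf S^{1/2}P_t}\leq C(1+t^{-3/2})$, and by interpolation $\norm{\mathsf S^{1/4}P_t}\leq C(1+t^{-3/4})$. Thus $\mathsf S^{1/4}G$ is bounded, where $G=(K+1)^{-1}$. Since $\mathsf S$ has $O(E^{3d/2+d/(2\delta)})$ eigenvalues below $E$, the operator $G$ lies in the Schatten class of order $\q-2$.

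By Carleman's inequality \cite[Section XI.9]{DS}, the regularized determinant $D(\zeta)$ of $I-\zeta G$ and the function $D(\zeta)(I-\zeta G)^{-1}$ are entire of order at most $\q-2$. The minimum modulus theorem gives $|D(z+1)|\geq\exp(-|z|^{\q-3/2})$ on a sequence of circles $|z|=r_k\uparrow\infty$. It remains to write $(K-z)^{-1}=G(I-(z+1)G)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:confine}
If $|\nabla F|\leq H$ on $\R^d$, then $\norm{e^{c|F|^2}P_1}\leq C$, where $c,C>0$ depend only on $d$ and $H$.
\end{lemma}

\begin{proof}
Let $dX=-V\,dt$ and $dV=F(X)\,dt+\sqrt2\,dB$, started at $(x,v)$, and set $I=\int_0^1|V_t|^2dt$. The Feynman--Kac formula reads $P_1f(x,v)=e^{d/2}\,\mathbb E[f(X_1,V_1)e^{-I/4}]$. With $\chi(t)=6t(1-t)$ and the Gaussian vector $N=\int_0^1\chi\,dB$, we have
\[
\int_0^1\chi(t)F(X_t)\,dt=-\int_0^1\chi'(t)V_t\,dt-\sqrt2N,\qquad|F(X_t)-F(x)|\leq H\sqrt I .
\]
Hence $|F(x)|^2\leq C(I+|N|^2)$, and so $\mathbb E\,e^{-I/2}\leq Ce^{-2c|F(x)|^2}$ for small $c$. By Cauchy--Schwarz, $e^{2c|F|^2}|P_1f|^2\leq C\,\mathbb E|f(X_1,V_1)|^2$. We conclude by integrating in $(x,v)$, since the stochastic flow preserves Lebesgue measure.
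\end{proof}

The next lemma is an estimate of Agmon type \cite{Ag} for the operator in Proposition~\ref{prop:inter}.

\begin{lemma}\label{lem:agmon}
Let $0<h\leq1$, $\ell\geq2$, $Y\geq\sqrt\ell$ and $\mathcal B=\{(S,Z)\in\R^{2d};\ |S|\leq3\ell,\ |Z|\leq4Y\}$. Let $w$ be a smooth solution on $\mathcal B$ of
\[
(-h^2a_1\Delta_S-h^2a_2\Delta_Z+q)w=\psi .
\]
Assume that the $a_i$ are constants with $|a_i|\leq1$ and $\Re a_i\geq c_0>0$, and that $q$ is bounded with $\Re q\geq c_0(1+|Z|^2)$. Then, with $c_1=c_0/4$,
\[
\sup_{|S|\leq1,\ |Z|\leq Y}|w|\leq Ch^{-d}\Big(\sup_{\mathcal B}|\psi|+e^{-c_1\ell/h}\sup_{\mathcal B}|w|\Big),
\]
where $C$ depends only on $d,c_0,\ell,Y$ and a bound for $|q|$.
\end{lemma}

\begin{proof}
Let $\Psi=c_1\big((|S|-\ell)_++(|Z|-2Y)_+^2\big)$. Let $\chi$ be a cutoff supported in the interior of $\mathcal B$ and equal to $1$ for $|S|\leq2\ell$, $|Z|\leq3Y$. Then $|\nabla\Psi|^2\leq4c_1^2(1+|Z|^2)$, and $\Psi\geq c_1\ell$ on the support of $\nabla\chi$. Put $k=\chi e^{-\Psi/h}$. Integration by parts and Young's inequality give
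\[
\Re\int\psi k^2\bar w\geq\int\big(k^2\Re q-c_0^{-1}h^2|\nabla k|^2\big)|w|^2\geq\frac{c_0}2\norm{kw}^2-Ce^{-2c_1\ell/h}\sup_{\mathcal B}|w|^2 .
\]
This bounds the $\Leb^2$ norm of $w$ on $\{|S|\leq\ell,\ |Z|\leq2Y\}$, where $k=1$. On a ball of radius $h$, rescaling and interior elliptic estimates bound the value of $w$ at the center by $C(h^{-d}\norm w_{\Leb^2}+\sup|\psi|)$.
\end{proof}

Finally, given a sequence $r_n\to\infty$, we define the \emph{rate} of a sequence of functions $a_n$ on a set $E$ as
\[
\limsup_{n\to\infty}\ r_n^{-1}\log\sup_E\norm{a_n}\in[-\infty,\infty].
\]
We use the two-constants theorem in the following form. Let $a_n$ be holomorphic on a bounded convex domain $D\subset\C$, with values in Banach spaces. Suppose the rate is at most $C$ on $D$, and at most $c\leq C$ on a non-trivial compact segment $I\subset D$. Then, uniformly in $\zeta\in D$,
\begin{equation}\label{eq:TC}
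r_n^{-1}\log\norm{a_n(\zeta)}\leq c\,\mathfrak h(\zeta)+C(1-\mathfrak h(\zeta))+o(1).
\end{equation}
Here $\mathfrak h$ is the harmonic measure of $I$ in $D\setminus I$. It is positive and continuous on $D$, and equal to $1$ on $I$. In particular, rate $-\infty$ spreads from $I$ to all compact subsets of $D$. Arguing one variable at a time, it also spreads from a real cube to the compact subsets of any polydisc containing the cube on which the rate is finite. Inequality \eqref{eq:TC} holds as well on a half-disc $\{|\zeta|\leq\varrho,\ \Im\zeta\geq0\}$ with $I$ its diameter, and then $1-\mathfrak h(iy)=O(y/\varrho)$.

\subsection{Analytic continuation of the semigroup}

Fix $\theta_1\in(0,\pi/2)$, $\eps\in(0,1)$ and $H>0$, and write $\Omega=\Omega_{\theta_1,\eps}$. For $\kappa>0$ and $b\geq1$, let $\mathcal F(\kappa,b)$ be the set of gradients $F$ of real potentials that are holomorphic near $\Omega$ and satisfy
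\[
|\nabla F|\leq H\ \text{ on }\Omega,\qquad|\nabla F|\leq\kappa\ \text{ on }\Omega\cap\{|x|\geq b\}.
\]
In Proposition~\ref{prop:smooth} and its proof, constants depend only on $d,\theta_1,\eps,H$. We set
\[
\Sigma=\{\mu\in\C;\ |\Re\mu|<1,\ |\Im\mu|<\theta_1\},\qquad
\mathcal E_T(\mu,x)=T\big(b^2+|F(\Re x)|^2\big)+\frac{|\mu|^2|x|^2+|\Im x|^2}T .
\]

\begin{proposition}\label{prop:smooth}
There are a smooth function $\chi_0:[0,1]\to[0,1]$ and positive constants $c,C,\eps_0,R_0$ and $T_0\geq1$ with the following property. Put $\tm(\mu)=\int_0^1e^{\mu\chi_0(s)}ds$. Let $F\in\mathcal F(\kappa,b)$, $T_0\leq T\leq c/\kappa$ and $f\in\Leb^2$, and define
\[
Q_T^\mu f(x,v)=(P_{T\tm(\mu)}f)(e^\mu x,v),\qquad-1<\mu<1 .
\]
\begin{enumerate}
\item The map $\mu\mapsto Q^\mu_Tf$ extends holomorphically to $\Sigma$, with values in $\Leb^2_{\mathrm{loc}}(dx;\Leb^2(e^{c|v|^2}dv))$. For $x_0\in\R^d$,
\[
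\int_{|x-x_0|\leq1}\int_{\R^d}e^{c|v|^2}|Q_T^\mu f|^2\,dv\,dx\leq e^{C\mathcal E_T(\mu,x_0)}\norm f^2 .
\]
\item The function $\widehat{Q^\mu_Tf}(x,\eta)$ extends holomorphically in $(\mu,x,\eta)$ to $\Sigma\times\{|\Re x|>R_0,\ |\Im x|<\eps_0|\Re x|\}\times\C^d$, and there
\[
|\widehat{Q^\mu_Tf}(x,\eta)|\leq\exp\Big[C\Big(\mathcal E_T(\mu,x)+|\Im\eta|^2+\frac{(1+|\Im x|)^2|\eta|^2}{|x|^2}\Big)\Big]\norm f .
\]
\end{enumerate}
\end{proposition}

The factor $1/T$ in $\mathcal E_T$ will be essential. For the proof we need a variational lemma, in the spirit of Degond \cite[Appendix A]{De}. Let $\mathcal V$ be the Hilbert space of functions $W(y,p)$ on $\R^{2d}$ such that $W$, $\nabla_pW$, $pW$ and $yW$ are square integrable.

\begin{lemma}\label{lem:lions}
Let $\mathcal L(s):\mathcal V\to\mathcal V'$, $0\leq s\leq T$, be a bounded measurable family with $\Re\inn{\mathcal LW}W\geq c\norm W_{\mathcal V}^2-C\norm W^2$ for some $c,C>0$. For each $W_0\in\Leb^2$ there is a unique $W\in\Leb^2(0,T;\mathcal V)$ such that
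\[
(\partial_s+p\cdot\nabla_y+\mathcal L)W=0,\qquad W(0)=W_0 .
\]
It belongs to $C([0,T];\Leb^2)$ and satisfies $\frac d{ds}\norm W^2=-2\Re\inn{\mathcal LW}W$. If $\mathcal L$ depends holomorphically on parameters, then so does $W$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the space of $W\in\Leb^2(0,T;\mathcal V)$ with $(\partial_s+p\cdot\nabla_y)W\in\Leb^2(0,T;\mathcal V')$. Cutoffs $\chi(y/R)\chi(p/R)$ converge strongly to the identity on $\mathcal Y$, because their commutators with $p\cdot\nabla_y$ are bounded functions that tend to $0$ pointwise. The same is true of mollifiers in $y$, which commute with $p\cdot\nabla_y$. The usual Lions--Magenes lemma applies to the approximants. In the limit it gives $\mathcal Y\subset C([0,T];\Leb^2)$ and $\frac d{ds}\norm W^2=2\Re\inn{(\partial_s+p\cdot\nabla_y)W}W$.

Uniqueness follows from this identity, and existence follows from the theorem of J.-L.~Lions, as in \cite{De}. Both hold with a source term in $\Leb^2(0,T;\mathcal V')$. Thus $W\mapsto((\partial_s+p\cdot\nabla_y+\mathcal L)W,W(0))$ is an isomorphism from $\mathcal Y$ onto $\Leb^2(0,T;\mathcal V')\times\Leb^2$. The inverse of a holomorphic family of isomorphisms is holomorphic.
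\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{Step 1: a moving frame.} Let $\tau(s)>0$ and $B(s)\in GL_d(\R)$ be smooth, with $\tau=1$ and $B=I$ near $s=0$. Put $t(s)=\int_0^s\tau$, $D=(\tau B)'/\tau$ and
\begin{equation}\label{eq:frame}
w(s,y,p)=(P_{t(s)}f)(\tau By,\ Bp+Dy).
\end{equation}
By the chain rule, $w(0)=f$ and
\begin{equation}\label{eq:w}
(\partial_s+p\cdot\nabla_y)w=\nabla_p\cdot(a\nabla_pw)+\beta\cdot\nabla_pw-qw,
\end{equation}
where
\[
a=\tau(B^{\mathsf T}B)^{-1},\quad\beta=B^{-1}\big(\tau F(\tau By)+(B'+D)p+D'y\big),\quad q=\tfrac\tau4(Bp+Dy)\cdot(Bp+Dy)-\tfrac{\tau d}2 .
\]
The transport term in \eqref{eq:w} does not involve $\tau$ or $B$, so it stays real when they become complex. We take
\[
\tau=e^{\mu\chi(s)},\qquad B=I+\chi(s)M,\qquad\chi(s)=\chi_0(s/T).
\]
Here $\mu\in\Sigma$, $M$ is a complex matrix with $\norm M<\eps_1$, and $\chi_0$ increases from $0$ to $1$ and is constant near both endpoints. We have $\Re\tau\geq e^{-1}\cos\theta_1$. Hence, for small $\eps_1\leq\eps/2$, we get $\tau By\in\Omega$, and the Hermitian parts of $a$ and $\tau B^{\mathsf T}B$ are bounded below by a positive constant. Write $\rho=|\mu|+\norm M\leq3$ and $j=\rho(|\chi'|+|\chi''|)$. If $|\chi'|\leq1$, then $\norm{B'}+\norm D+\norm{D'}\leq Cj$.

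\emph{Step 2: the energy estimate.} Fix $y_0\in\R^d$ and let
\[
W=e^\Phi w,\qquad\Phi=\tfrac12\sigma(s)|p|^2-\tfrac12m(s)|y-y_0|^2,\qquad\sigma(s)=\sigma_0s/T,
\]
with $m>0$ to be chosen. Equation \eqref{eq:w} becomes $(\partial_s+p\cdot\nabla_y+\mathcal L)W=0$, where
\[
\mathcal L=-(\nabla_p-\sigma p)\cdot a(\nabla_p-\sigma p)-\beta\cdot(\nabla_p-\sigma p)+q-\tfrac12\sigma'|p|^2+\tfrac12m'|y-y_0|^2+m\,p\cdot(y-y_0).
\]
Suppose that $T\geq1$ and that $\sigma_0\geq0$ and $j$ are below a small constant. Young's inequality then gives
\begin{multline}\label{eq:garding}
\Re\inn{\mathcal LW}W\geq c\big(\norm{\nabla_pW}^2+\norm{pW}^2\big)\\
+\int\Big(\tfrac12m'|y-y_0|^2-C\big(1+|F(\tau By)|^2+j^2|y|^2+m^2|y-y_0|^2\big)\Big)|W|^2 .
\end{multline}
The path $u\mapsto e^{u\mu}(I+uM)y$, $0\leq u\leq1$, stays in $\Omega$, has modulus comparable to $|y|$, and has speed at most $C\rho|y|$. Integrating $\nabla F$ along it and along $[y_0,y]$ gives
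\[
|F(\tau By)|\leq|F(y_0)|+C\big(b+\kappa|y-y_0|+\kappa\rho|y_0|\big).
\]
So the coefficient of $|W|^2$ in \eqref{eq:garding} is at least
\[
\big(\tfrac12m'-C_1(m^2+j^2+\kappa^2)\big)|y-y_0|^2-C_1\big(b^2+|F(y_0)|^2+(j^2+\kappa^2\rho^2)|y_0|^2\big),
\]
where $C_1$ does not depend on $\chi_0$, $m$ or $T$.

Let $a_0=1/(8C_1)$. Choose $e_0\in(0,1)$ so small that $\int_0^1\frac{a_0\,ds}{6(1+e_0-s)}>1$. We can then fix $\chi_0$ as in Step~1 with $\chi_0'(s)\leq\frac{a_0}{6(1+e_0-s)}$. Set
\[
m(s)=\frac{a_0}{(1+e_0)T-s},\qquad\text{so that}\quad m'=8C_1m^2,\quad m\geq\frac{a_0}{2T},\quad\rho\chi'\leq\frac m2 .
\]
Since $|\chi''|\leq C/T^2$, there is $T_0$ such that, for $T\geq T_0$, we have $j\leq m$, $j\leq C\rho/T$, and the smallness conditions above. If also $\kappa\leq a_0/(2T)$, the coefficient of $|y-y_0|^2$ is at least $C_1m^2$. Lemma~\ref{lem:lions} now provides a solution $w=w_{\mu,M}$ which is holomorphic in $(\mu,M)$. For a fixed small $\sigma_0>0$, Gronwall's lemma gives
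\begin{equation}\label{eq:wbound}
\int_{|y-y_0|\leq1}\int e^{\sigma_0|p|^2}|w_{\mu,M}(T)|^2\,dp\,dy\leq\exp\Big[C\Big(T(b^2+|F(y_0)|^2)+\frac{\rho^2|y_0|^2}T\Big)\Big]\norm f^2 .
\end{equation}

For real $(\mu,M)$ this solution is the function \eqref{eq:frame}. Indeed, after multiplication by $e^{-m|y-y_0|^2/2}$ both lie in $\Leb^2(0,T;\mathcal V)$, by \eqref{eq:accretive} in the case of \eqref{eq:frame}, and uniqueness applies with $\sigma_0=0$. By the identity theorem, $w_{\mu,M}$ does not depend on $y_0$. Since $D(T)=0$, the function $w_{\mu,0}(T)$ is the extension required in (1).

\emph{Step 3: extension in $x$ and $\eta$.} Let
\[
G(\mu,M,\eta;y)=(2\pi)^{-d/2}\det(I+M)\int e^{-i\eta\cdot(I+M)p}\,w_{\mu,M}(T,y,p)\,dp .
\]
By \eqref{eq:wbound}, $G$ is holomorphic in $(\mu,M,\eta)$ with values in $\Leb^2_{\mathrm{loc}}(dy)$. Its squared norm on $\{|y-y_0|\leq1\}$ is at most $Ce^{C(|\Im\eta|^2+\norm M^2|\eta|^2)}$ times the right side of \eqref{eq:wbound}. Using Taylor series, we choose a version of $G$ that is holomorphic for almost every $y$.

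By Fubini's theorem, for almost every $y$ we have $G(\mu,M,\eta;y)=\widehat{Q_T^\mu f}((I+M)y,\eta)$ for almost all real $(\mu,M,\eta)$. By analytic continuation, $G$ then depends on $M$ only through $My$. Therefore
\[
(\mu,x,\eta)\mapsto G\big(\mu,\ |y|^{-2}(x-y)y^{\mathsf T},\ \eta;\ y\big)
\]
extends $\widehat{Q^\mu_Tf}$ holomorphically to the complex ball $|x-y|<\eps_1|y|$. These extensions agree with each other, because a non-empty intersection of two such balls is convex and meets $\R^d$.

Take $\eps_0=\eps_1/8$ and $R_0=8/\eps_1$. Given $x$ as in (2), put $y_0=\Re x$ and $\rho_1=2(1+|\Im x|)/|y_0|<\eps_1/2$. For $|y-y_0|\leq1$, the matrix $|y|^{-2}(x-y)y^{\mathsf T}$ has norm at most $\rho_1$. By the mean value inequality, $|\widehat{Q^\mu_Tf}(x,\eta)|^2$ is at most a constant times the average of $|G(\mu,M,\eta;y)|^2$ over $\norm M<2\rho_1$. Integrating over $|y-y_0|\leq1$ gives (2).
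\end{proof}

\begin{lemma}\label{lem:inj}
If $\nabla F$ is bounded on $\R^d$, then each $P_t$ is injective and has dense range.
\end{lemma}

\begin{proof}
Use \eqref{eq:frame} with $\tau=e^{\mu\chi}$ and $B=\tau^{-1}I$, where now $\chi\in C_c^\infty(0,T)$ is non-negative and not zero. Then $D=0$, and $F$ is evaluated only at real points. For complex $\mu$ near $0$, inequality \eqref{eq:garding} holds with $\sigma_0=0$, $y_0=0$ and $j=\norm{B'}$. With $m(s)=1+s/T$, Lemma~\ref{lem:lions} applies as soon as $T$ is small. Hence $P_{t_\mu}f$, where $t_\mu=\int_0^Te^{\mu\chi}$, is real analytic in $\mu$ near $0$, with values in $\Leb^2_{\mathrm{loc}}$.

Since $dt_\mu/d\mu>0$, the map $t\mapsto P_tf$ is real analytic near every small $T>0$. By the semigroup property it is real analytic on $(0,\infty)$. If it vanishes at one time, then it vanishes at all later times, hence identically, and so $f=0$. The range is dense because $P_t^*=JP_tJ$.
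\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}\label{sec:proof-res}

Set $\theta=\pi/2-\vartheta/2$, and fix $\theta_1\in(\theta,\pi/2)$, $\eps$ and $H$. The choice of $\theta$ ensures that
\begin{equation}\label{eq:angles}
\Re(-e^{i\theta}z)\geq|z|\cos\theta\ \text{ if }\vartheta\leq\arg z\leq\pi,\qquad
\Re e^{i\theta-2\mu}\geq\tfrac14\cos\theta\ \text{ if }\mu\in[0,\tfrac12]+i[0,\theta].
\end{equation}

\begin{proposition}\label{prop:key}
There is $\kappa_0>0$ with the following property. Let $F\in\mathcal F(\kappa_0,b)$ for some $b$, and suppose that $|F(x)|\geq|x|^\delta$ for some $\delta>0$ and all large real $x$. Then there is $C$ such that
\[
\norm u\leq e^{C|z|}\norm{(K-z)u}\qquad\text{for all }u\in\mathcal D(K),\ |z|\geq C,\ |\arg z|\geq\vartheta .
\]
\end{proposition}

We argue by contradiction. A very accurate approximate eigenfunction must have mass within distance $O(\sqrt{|z|})$ of the origin. We show that its exponential decay beyond that distance survives as $x$ is rotated, in finitely many small steps, up to the angle $\theta$. At that angle the operator is accretive, which forces the function to be negligible.

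\begin{proof}
\emph{Step 0: set-up.} Suppose the claim fails for $\kappa_0=1/n$, for every $n$. We obtain $F_n\in\mathcal F(1/n,b_n)$, points $z_n$ of modulus $r_n$, and unit vectors $u_n$ such that $g_n=(K-z_n)u_n$ satisfies $\norm{g_n}\leq e^{-nr_n}$. Here $K$ is built from $F_n$. By complex conjugation we may assume $\vartheta\leq\arg z_n\leq\pi$. Once $F_n$ is given, $r_n$ can be taken as large as we wish. We arrange that
\[
r_n\geq n\big(b_n^2+|F_n(0)|^2\big),\qquad\operatorname{vol}\{x\in\R^d;\ |F_n(x)|\leq r_n\}\leq e^{r_n}.
\]
We drop the index $n$ from $F,z,r,u,g$ and put $h=1/r$. All rates refer to the sequence $r_n$. Note that
\begin{equation}\label{eq:smallforce}
r^{-1/2}F(\sqrt rX)\to0\quad\text{uniformly for $X$ in bounded subsets of }\Omega .
\end{equation}

For $\mu\in\Sigma$ and large $n$, define
\[
u^\mu=e^{zT_0\tm(\mu)}Q^\mu_{T_0}u,\qquad g^\mu=e^{zT_0\tm(\mu)}Q_{T_0}^\mu g .
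\]
For real $\mu$ we have $(K_\mu-z)u^\mu=g^\mu$. By analytic continuation this holds on $\Sigma$ in the sense of distributions. Likewise $(\widehat K_\mu-z)\widehat{u^\mu}=\widehat{g^\mu}$ on the domain of Proposition~\ref{prop:smooth}(2). For $T_0\leq T\leq cn$, Duhamel's formula gives
\[
u^\mu=e^{zT\tm(\mu)}Q^\mu_Tu+\tm(\mu)\int_{T_0}^Te^{zT'\tm(\mu)}Q^\mu_{T'}g\,dT' .
\]
This identity also continues from real $\mu$ to $\Sigma$, the integrand being continuous in $T'$ by Vitali's theorem. So $u^\mu$ obeys the bounds of Proposition~\ref{prop:smooth} for \emph{every} such $T$, up to a factor $e^{CTr}$ and a term controlled by $\norm g$. On every set used below, $T$ is bounded and all the exponents are $O(r)$. Hence every term containing $g$ has rate $-\infty$.

Let $\norm\cdot_R$ be the $\Leb^2$ norm on $\{|x|\leq R\sqrt r\}\times\R^d$. Taking $T=T_0R$ and using \eqref{eq:smallforce}, we get, for $R\geq1$,
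\begin{equation}\label{eq:apriori1}
\norm{u^\mu}_R\ \text{ has rate at most }C_0R\text{ on }\Sigma .
\end{equation}
Let $a_n(\mu,X,Z)=\widehat{u^\mu}(\sqrt rX,\sqrt rZ)$. Taking $T=T_0+|\mu||X|+|\Im X|$, we get
\begin{equation}\label{eq:apriori2}
r^{-1}\log|a_n(\mu,X,Z)|\leq C_0\Big(1+|\mu||X|+|\Im X|+\frac{|\Im X|^2|Z|^2}{|X|^2}\Big)+o(1).
\end{equation}
This holds uniformly for $\mu\in\Sigma$ and $(X,Z)$ in compact subsets of $\{|\Im X|<\eps_0|\Re X|\}\times\R^d$.

\emph{Step 1: mass near the origin.} We claim that, for some $R_*\geq1$ and along a subsequence,
\begin{equation}\label{eq:mass}
\norm{u^0}_{R_*}\geq\tfrac12 .
\end{equation}
We have $u^0=e^{zT_0}P_{T_0}u$ and $\norm{u^0-u}\to0$. By \eqref{eq:accretive}, $\norm{\nabla_vu}^2\leq2r$ for large $n$. By Lemma~\ref{lem:confine}, the norm of $u^0$ on $\{|F|>R_1\sqrt r\}$ is at most $Ce^{(T_0-cR_1^2)r}$, which tends to $0$ for a large fixed $R_1$. Hence the integral of $|\widehat{u^0}|^2$ over $\{|F(x)|\leq R_1\sqrt r,\ |\eta|\leq3\sqrt r\}$ is at least $1/2$. This set has volume at most $Cr^{d/2}e^r$. If the claim fails, a diagonal argument therefore gives real points $(x_n,\eta_n)$ with
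\begin{equation}\label{eq:far}
|x_n|/\sqrt r\to\infty,\qquad|F(x_n)|\leq R_1\sqrt r,\qquad|\eta_n|\leq3\sqrt r,\qquad|\widehat{u^0}(x_n,\eta_n)|\geq e^{-r}.
\end{equation}

Along a subsequence, $F(x_n)/\sqrt r\to\mathsf f\in\R^d$. Since $|\nabla F|\leq1/n$ far from the origin, $F(x_n+\sqrt rX)/\sqrt r\to\mathsf f$ locally uniformly in $X\in\C^d$. Put
\[
w_n(S,Z)=\widehat{u^0}\big(x_n+\sqrt r(S-2iZ),\ \sqrt r(Z+i\mathsf f/2)\big).
\]
On each bounded subset of $\C^{2d}$, these functions are holomorphic for large $n$ and have finite rate. By Proposition~\ref{prop:inter},
\[
\big(-h^2\Delta_S-\tfrac14h^2\Delta_Z+|Z|^2+\tfrac14|\mathsf f|^2-z/r+o(1)\big)w_n=\psi_n
\]
on bounded subsets of $\R^{2d}$, where $\psi_n$ has rate $-\infty$. After multiplication by $e^{i\theta}$, Lemma~\ref{lem:agmon} applies with $c_0=\frac14\cos\theta$, by \eqref{eq:angles}.

Take $\ell=Y^2$. The bound of Step~0 with $T=T_0+Y$ shows that $w_n$ has rate at most $C(1+Y)$ on $\mathcal B$, with $C$ independent of $Y$. So its rate on the real set $\{|S|\leq1,\ |Z|\leq1\}$ is at most $C(1+Y)-c_1Y^2$. As $Y$ is arbitrary, this rate is $-\infty$. By \eqref{eq:TC}, the rate is then $-\infty$ on every compact subset of $\C^{2d}$. The points $(x_n,\eta_n)$ correspond to bounded values of $(S,Z)$, so this contradicts \eqref{eq:far}. Thus \eqref{eq:mass} holds, and we pass to that subsequence.

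\emph{Step 2: rotating the decay.} For $0\leq\varphi\leq\theta$ let $I_\varphi=[0,\frac12]+i\varphi$. Let $\omega(\varphi,R,L)$ be the rate of $a_n$ on
\[
\{(\mu,X,Z)\in I_\varphi\times\R^d\times\R^d;\ R\leq|X|\leq2R,\ |Z|\leq L\sqrt R\},
\]
and define
\[
\omega(\varphi)=\sup_{L\geq1}\ \limsup_{R\to\infty}\ R^{-1}\omega(\varphi,R,L).
\]
Put $c_2=c_1/24$. We prove three assertions.

(i) \emph{We have $\omega(0)\leq0$.} For $\mu\in I_0$, we have $u^\mu(x,v)=e^{zT}Q_T^0u(e^\mu x,v)$ with $T=T_0\tm(\mu)\in[T_0,eT_0]$. Proposition~\ref{prop:smooth}(2) therefore bounds $\omega(0,R,L)$ by a constant independent of $R$ and $L$.

(ii) \emph{There is $\delta_0>0$ such that $\omega(\varphi)\leq0$ and $|\varphi'-\varphi|\leq\delta_0$ imply $\omega(\varphi')\leq c_2$.} For real $X$ and $Z$ as above and $R\geq1$, \eqref{eq:apriori2} bounds the rate on $\Sigma$ by $5C_0R$, whatever $L$ is. Apply \eqref{eq:TC} in the variable $\mu$, on the set of points at distance less than $\min(\frac12,\theta_1-\theta)$ from $I_\varphi$. This gives
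\[
\omega(\varphi',R,L)\leq o(R)+5C_0R\,\sup_{I_{\varphi'}}(1-\mathfrak h)\qquad\text{as }R\to\infty .
\]
The supremum depends only on $\varphi'-\varphi$ and tends to $0$ with it.

(iii) \emph{If $\omega(\varphi)\leq c_2$, then $\omega(\varphi)\leq-c_2$.} Fix $L$ and take $R$ large. For $\mu\in I_\varphi$ and real $X_0$ with $R\leq|X_0|\leq2R$, let
\[
w_n(S,Z)=a_n(\mu,\ X_0+S-2ie^{-\mu}Z,\ Z),\qquad\ell=R/8,\qquad Y=L\sqrt R .
\]
We first bound $w_n$ on $\mathcal B$. Write the second argument of $a_n$ as $X_1+iy\mathsf e$, with $X_1$ real, $\mathsf e$ a real unit vector and $0\leq y\leq8L\sqrt R$. Consider the function $\zeta\mapsto a_n(\mu,X_1+\zeta\mathsf e,Z)$ on the upper half-disc of radius $\min(\eps_0/4,1/16)R$. On the diameter we have $R/2\leq|X_1+\zeta\mathsf e|\leq4R$, and also $|Z|\leq4L\sqrt R$. The hypothesis, applied at the scales $R/2$, $R$ and $2R$, bounds the rate there by $2c_2R+o(R)$. On the whole half-disc the rate is at most $C_LR$, by \eqref{eq:apriori2}. Since $1-\mathfrak h(iy)=O(L/\sqrt R)$, inequality \eqref{eq:TC} shows that $w_n$ has rate at most $2c_2R+o(R)$ on $\mathcal B$.

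By Proposition~\ref{prop:inter} and \eqref{eq:smallforce},
\[
\big(-h^2e^{-2\mu}\Delta_S-\tfrac14h^2\Delta_Z+|Z|^2-z/r+o(1)\big)w_n=\psi_n\quad\text{on }\mathcal B,
\]
where $\psi_n$ has rate $-\infty$ and $o(1)$ refers to $n\to\infty$ with $R$ and $L$ fixed. We multiply by $e^{i\theta}$ and apply Lemma~\ref{lem:agmon}, using \eqref{eq:angles}. The rate of $w_n$ on $\{|S|\leq1,\ |Z|\leq Y\}$ is then at most $(2c_2-c_1/8)R+o(R)=-c_2R+o(R)$.

To bound $a_n$ at a real point $(X_0,Z_0)$ with $|Z_0|\leq Y$, run this argument with the center $X_0$ replaced by $X_0+2ie^{-\mu}Z_0$. The center moves by at most $2L\sqrt R$, so the only change is that now $y\leq10L\sqrt R$. For the new center, $w_n(0,Z_0)=a_n(\mu,X_0,Z_0)$. All bounds are uniform in $\mu$, $X_0$ and $Z_0$. Hence $\omega(\varphi,R,L)\leq-c_2R+o(R)$, which proves (iii).

Starting from (i) and alternating (ii) and (iii) finitely many times, we obtain
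\begin{equation}\label{eq:decay}
\omega(\theta)\leq-c_2 .
\end{equation}

\emph{Step 3: accretivity at the angle $\theta$.} Let $\mu\in I_\theta$, $R\geq1$ and $L=4C_0+2$. Let $\chi$ be a cutoff equal to $1$ on $\{|X|\leq3/2\}$ and supported in $\{|X|\leq2\}$. Set
\[
k(x)=\chi\Big(\frac x{R\sqrt r}\Big)\exp\big(-L\sqrt r\,(|x|-R\sqrt r)_+\big),\qquad W=ku^\mu .
\]
Then $(K_\mu-z)W=kg^\mu+e^{-\mu}(v\cdot\nabla k)u^\mu$. We multiply by $e^{i\theta}\overline W$, integrate and take real parts. The transport term drops out because $e^{i\theta-\mu}$ is real. The force is $o(\sqrt r)$ on the support of $k$, by \eqref{eq:smallforce}. With \eqref{eq:angles}, we obtain for large $n$
\begin{equation}\label{eq:final-energy}
\norm{\nabla_vW}^2+\norm{vW}^2+r\norm W^2\leq C\big(\norm{kg^\mu}^2+\norm{u^\mu\nabla k}^2\big).
\end{equation}
The computation is justified by mollifying in $x$. Indeed, $W$ has compact support in $x$ and Gaussian decay in $v$, and the force term is the $v$-divergence of an $\Leb^2$ function. The energy identity for the mollified equation gives $\nabla_vW\in\Leb^2$, and one then passes to the limit.

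The gradient of $k$ is supported in $\mathcal A=\{R\sqrt r\leq|x|\leq2R\sqrt r\}$, and $|\nabla k|\leq L\sqrt r\,k+Ce^{-LRr/2}$. By Plancherel's theorem, for any $L'>0$,
\[
L^2r\norm{\mathbf 1_{\mathcal A}W}^2\leq(L/L')^2\norm{\nabla_vW}^2+L^2r\int_{\mathcal A}\int_{|\eta|\leq L'\sqrt r}|\widehat{u^\mu}|^2 .
\]
For a large $L'$ independent of $R$, the first term is absorbed by the left side of \eqref{eq:final-energy}. Therefore
\[
\norm{u^\mu}_R^2\leq C\Big(\norm{kg^\mu}^2+\int_{\mathcal A}\int_{|\eta|\leq L'\sqrt r}|\widehat{u^\mu}|^2+e^{-LRr}\norm{u^\mu}_{2R}^2\Big).
\]
By \eqref{eq:decay} and \eqref{eq:apriori1}, the three terms have rates on $I_\theta$ at most $-\infty$, $-2c_2R+o(R)$ and $-2R$, respectively. Letting $R\to\infty$, we find that $\norm{u^\mu}_{R_*}$ has rate $-\infty$ on $I_\theta$. By \eqref{eq:apriori1} and \eqref{eq:TC}, it has rate $-\infty$ at $\mu=0$ as well. This contradicts \eqref{eq:mass}.
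\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Take $\eps$ from Definition~\ref{def:adm} for the angle $\theta_1$, and let $H_U=\sup_\Omega|\nabla^2U|$. The force in \eqref{eq:K} satisfies $\nabla F=\gamma^{-2}\nabla^2U(\cdot/\gamma)$, and $|F(x)|\geq|x|^{\delta/2}$ for large real $x$. If $U$ is subquadratic, take $H=H_U/\gamma^2$. Then $F\in\mathcal F(\kappa_0,b)$ for large $b$, whatever $\gamma$ is. In general, take $H=H_U$. Then $F\in\mathcal F(\kappa_0,1)$ as soon as $\gamma^2\geq\max(1,H_U/\kappa_0)$.

In both cases Proposition~\ref{prop:key} applies. Since the resolvent is compact, we get $\norm{(K-z)^{-1}}\leq e^{C|z|}$ for $|z|\geq R$ and $|\arg z|\geq\vartheta$, with some $R>2$. Moreover $\norm{(K-z)^{-1}}\leq1$ on the line $\Re z=-1$. Let $T=C/\cos\vartheta$ and
\[
\mathcal G=\{\Re z\geq-1,\ |z|\geq R,\ |\arg z|\geq\vartheta\}.
\]
The function $e^{-Tz}(K-z)^{-1}$ is bounded on $\partial\mathcal G$ and of exponential type in $\mathcal G$. Each component of $\mathcal G$ lies in a quadrant, so the Phragm\'en--Lindel\"of principle yields
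\begin{equation}\label{eq:resolvent}
\norm{(K-z)^{-1}}\leq C'e^{T\Re z},\qquad z\in\mathcal G .
\end{equation}
This proves the theorem.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:quasi}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\q$ from Lemma~\ref{lem:schatten}; it does not depend on $\gamma$. Apply Theorem~\ref{thm:res} with $\vartheta=\pi/(4\q)$, which fixes $\gamma_0$ and $T$. The spectrum lies in $\mathcal O=\{\Re z>-1\}\setminus\mathcal G$, whose boundary we orient positively. By Laplace inversion,
\[
P_t(K+2)^{-2}=\frac1{2\pi i}\int_{-1+i\infty}^{-1-i\infty}e^{-tz}(z+2)^{-2}(z-K)^{-1}dz .
\]
For $t>T$, \eqref{eq:resolvent} shows that the integrand is $O(|z|^{-2})$ on $\mathcal G$, so the contour can be moved to $\partial\mathcal O$. The difference $(z+2)^{-2}(z-K)^{-1}-(z-K)^{-1}(K+2)^{-2}$ extends to a bounded holomorphic function near $\overline{\mathcal O}$, so its integral against $e^{-tz}$ vanishes. As $(K+2)^{-2}$ has dense range,
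\begin{equation}\label{eq:contour}
P_t=\frac1{2\pi i}\int_{\partial\mathcal O}e^{-tz}(z-K)^{-1}dz,\qquad t>T,
\end{equation}
and the integral converges absolutely in operator norm.

Insert the factor $e^{-\tau z^\q}$ in \eqref{eq:contour}. It is bounded on $\partial\mathcal O$ uniformly in $\tau\in(0,1]$, so the new integral tends to $P_t$ in norm as $\tau\downarrow0$. On the arc $\{|z|=r_k,\ |\arg z|\leq\vartheta\}$ the factor is at most $\exp(-\tau r_k^\q/\sqrt2)$ in modulus. By Lemma~\ref{lem:schatten}, the integrals over these arcs tend to $0$. The residue theorem now gives (2).

By (2), the range of $P_t$ lies in the closed span of the spaces $E_\lambda$ when $t>T$. This range is dense by Lemma~\ref{lem:inj}. Together with $K^*=JKJ$, this proves (1).

For (3), note that $\A f=0$ forces $\nabla_vf=0$ and then $\nabla_xf=0$. Since $P$ is a contraction semigroup, it follows that $\Pi_0=P_\infty$. If $\Pi_\lambda f=0$ for all $\lambda\neq0$, then $f-P_\infty f$ is orthogonal to all generalized eigenfunctions of $\A^*$, so $f$ is constant by (1). Each half-plane $\{\Re z\leq a\}$ contains finitely many eigenvalues. Hence, for non-constant $f$, the minimum in (3) is attained at some $\lambda_0$.

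Take $a>\Re\lambda_0$ different from the real part of every eigenvalue. Moving the contour in \eqref{eq:contour} to the boundary of $\mathcal O\cap\{\Re z>a\}$ gives $P_t=\sum_{\Re\lambda<a}P_t\Pi_\lambda+O(e^{-at})$. This bounds the decay rate from below by $\Re\lambda_0$. The opposite bound follows from
\[
\norm{\Pi_{\lambda_0}}\,\norm{P_tf-P_\infty f}\geq\norm{P_t\Pi_{\lambda_0}f}\geq ce^{-t\Re\lambda_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Choose $c_\lambda>0$ with $\sum c_\lambda^2\norm{\Pi_\lambda}^2\leq1$. Set $\Lambda(f_\lambda)_\lambda=\sum c_\lambda f_\lambda$ and $\widetilde\Lambda f=(c_\lambda\Pi_\lambda f)_\lambda$. Both operators are bounded and satisfy the stated identities, and $\widetilde\Lambda\Lambda=c_\lambda^2$ on $E_\lambda$. In particular $\Lambda$ is injective and $\widetilde\Lambda$ has dense range. By Theorem~\ref{thm:main}(1), $\Lambda$ has dense range and $\widetilde\Lambda$ is injective. The claim on normality holds because a normal matrix with a single eigenvalue is scalar.

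If $P$ were similar to a normal semigroup, the location of the spectrum would give $\norm{(K-is)^{-1}}\leq C/s$ for large $s$. Take non-zero $\chi,\psi\in C_c^\infty(\R^d)$ and $u=e^{isx_1}\chi(x)\psi(s^{1/3}(v-e_1))$, where $e_1$ is the first basis vector. Then $\norm{(K-is)u}\leq Cs^{2/3}\norm u$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:wells} and~\ref{thm:ou}}\label{sec:proof-app}

Given $\theta<\pi/2$, choose $\eps$ with $\theta+\arctan\eps<\pi/2$. On $\Omega_{\theta,\eps}$ we have $|\arg(x\cdot x)|\leq2\theta+2\arctan\eps<\pi$, and $|x\cdot x|$ is comparable to $|x|^2$. So all real powers of $1+x\cdot x$ are holomorphic near this cone, and $|1+x\cdot x|$ is comparable to $1+|x|^2$ on it.

In Theorem~\ref{thm:wells}, it follows that $\nabla^2U=O((1+|x|)^{\alpha-2})$ on the cone. For large real $x$, both $U(x)$ and $x\cdot\nabla U(x)$ are comparable to $|x|^\alpha$. Hence $U$ is admissible and subquadratic.

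For the density statement, let $U_0$ be smooth, and identify $\R^d\cup\{\infty\}$ with the sphere $\mathbb S^d$ by stereographic projection. Extend $(1+|x|^2)^{-\alpha/2}U_0$ from a large ball to a smooth function on $\mathbb S^d$ equal to $1$ near $\infty$. Approximate this function in $C^j(\mathbb S^d)$ by polynomials. In the variable $x$, each approximant has the form $\mathsf p(x)(1+|x|^2)^{-k/2}$ with $k$ even. The leading part of $\mathsf p$ is $c|x|^k$, where $c>0$ is the value at $\infty$. This proves Theorem~\ref{thm:wells}.

In Theorem~\ref{thm:ou}, the perturbation of the quadratic form has bounded gradient and Hessian on the cone. For $\log\cosh(ax)$, this holds because the zeros of $\cosh$ are purely imaginary and $\tanh$ is bounded on every closed double sector around the real axis of half-angle less than $\pi/2$. Hence $U$ is admissible, and Theorem~\ref{thm:main} applies. \qed

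\end{document}
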